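\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof that Simple Optimal $2$-Planar Graphs Can Be
Recognized and Embedded in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Recognizing Optimal $2$-Planar Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is $2$-planar if it has a drawing with at most two crossings per edge,
and it is optimal if it also attains the maximum of $5n-10$ edges. Although
testing $2$-planarity is NP-complete, F\"orster, Kaufmann and Raftopoulou
showed that simple optimal $2$-planar graphs can be recognized and embedded in
linear time. Their proof is a long case analysis. We give a short proof with a
different algorithm: filter the $5$-cliques by one constant-time test on common
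neighbors, and greedily choose remaining cliques that pairwise share at most
two vertices. Every maximal choice is the set of faces of an embedding.
\end{abstract}

\section{Introduction}\label{sec:intro}

Among the graph classes studied beyond planarity, the \emph{$k$-planar graphs},
which can be drawn with at most $k$ crossings on each edge, are the most
classical. They are sparse, yet NP-hard to recognize for every
$k\geq1$~\cite{UW}. Efficient algorithms are known for their densest members,
the \emph{optimal} graphs, when $k\le 2$. For $k=1$, Brandenburg~\cite{Bra}
gave a linear-time algorithm. For $k=2$, Pach and T\'oth~\cite{PT} proved the
bound of $5n-10$ edges, and Bekos, Kaufmann and Raftopoulou~\cite{BKR} showed
that the graphs attaining it arise from plane pentangulations by adding all
diagonals to all faces.

To recognize such a graph, one has to decide which of its $5$-cliques are
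faces. F\"orster, Kaufmann and Raftopoulou~\cite{FKR} did this in linear time
for simple graphs, and to our knowledge theirs is the only proof so far. They
classify the edges by their numbers of common neighbors, then detect and
resolve a ten-vertex configuration called \textsf{CROSS-BAT}. Next they embed
and triangulate an auxiliary planar graph. Finally, a case analysis spanning
eleven lemmas decides which triples of its triangles form pentagons.

\myparagraph{Our contribution.}
We reprove the theorem of~\cite{FKR} in full, working directly with the
$5$-cliques of the input. Since $K_5$ is not planar, a $5$-clique that is not a
face differs from some face in just one vertex. So there is a single
configuration to study: a face, and an outside vertex adjacent to four of its
vertices. Three applications of the Jordan curve theorem to this configuration
give a local test. It tells the face from the other clique unless the two
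vertices in which they differ are twins. In that case either choice is correct,
and a greedy selection makes consistent choices without ever looking for twins.

We use no lemma of~\cite{FKR}, but we owe to that paper the ideas of
identifying faces through common neighbors and of using degeneracy in the
implementation. The twins in Lemma~\ref{lem:bc} form its \textsf{CROSS-BAT},
whose two embeddings were found there. Lemma~\ref{lem:four} is an easy relative
of the classification of cliques in map graphs by Chen, Grigni and
Papadimitriou~\cite{CGP}.

\myparagraph{Paper organization.}
Section~\ref{sec:prelim} collects notation and basic properties.
Section~\ref{sec:rival} analyzes the configuration, and
Section~\ref{sec:select} derives the test and the greedy selection. The main
theorem is proved in Section~\ref{sec:algo}, and Section~\ref{sec:concl} closes
with some remarks.

\section{Preliminaries}\label{sec:prelim}

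All graphs are simple. We write $N(v)$ for the set of neighbors of $v$, and put
$N[v]=N(v)\cup\{v\}$ and $N(u,v)=N(u)\cap N(v)$. Distinct vertices $u,v$ are
\emph{twins} if $N[u]=N[v]$. Exchanging two twins is an automorphism. For a
vertex set $K$, we abbreviate $K\setminus\{x\}$ by $K-x$ and $K\cup\{y\}$ by
$K+y$.

A $2$-planar graph on $n\geq3$ vertices has at most $5n-10$ edges~\cite{PT},
and it is \emph{optimal} if equality holds. An \emph{optimal $2$-planar
rotation scheme} records, for a $2$-planar drawing of such a graph, the cyclic
order of the edges at each vertex and the order of the crossings along each
edge. We rely on the following characterization.

\begin{theorem}[Bekos, Kaufmann and Raftopoulou~\cite{BKR}]\label{thm:bkr}
Every optimal $2$-planar graph has a drawing in which the crossing-free edges
form a connected spanning plane graph $P$ whose faces all have length five, and
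the other edges are the five diagonals of each face, drawn inside that face.
\end{theorem}

As there are no loops, the five corners of a face are distinct vertices. We
work on the sphere, arrange the diagonals of each face as in a convex pentagon,
and call the result a \emph{pentagram drawing}. By a \emph{face} we always mean
a face of $P$, and we identify it with its vertex set. The boundary edges of a
face are its \emph{sides}.

From here to the end of Section~\ref{sec:select}, let $G$ be an optimal
$2$-planar graph with a pentagram drawing. The first two properties are
immediate from the definition and from the absence of parallel edges. We use
them throughout.

\begin{property}\label{pr:faces}
Two vertices are adjacent if and only if they lie on a common face. The ends of
a diagonal lie together on exactly one face, and the ends of a side on exactly
two. Hence two faces share at most two vertices, and if they share two, these
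form a side of both.
\end{property}

\begin{property}\label{pr:cross}
Two edges that cross do so exactly once, have four distinct ends, and are
diagonals of the same face.
\end{property}

\begin{property}\label{pr:three}
If three faces at a vertex $v$ pairwise share two vertices, then they are the
only faces at $v$.
\end{property}
\begin{proof}
Each of them shares a side at $v$ with each of the other two. So they close up
in the cyclic order of the faces around $v$. \qed
\end{proof}

\begin{property}\label{pr:3conn}
The graph $P$ is $3$-connected.
\end{property}
\begin{proof}
By Property~\ref{pr:faces}, the sides that avoid a vertex $v$ in the faces at
$v$ form a cycle through all neighbors of $v$. A walk through $v$ can be
rerouted along this cycle, even if one other vertex is forbidden. So deleting
at most two vertices leaves $P$ connected. \qed
\end{proof}

The last property is needed only for the running time. Its proof is the
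standard double counting of crossings.

\begin{property}\label{pr:19}
Any three vertices have at most $19$ common neighbors.
\end{property}
\begin{proof}
A subgraph $K_{3,t}$ with $t\geq3$ has $3t$ edges, and thus at most $3t$
crossings among them. Each of its $\binom t3$ copies of $K_{3,3}$ on the three
given vertices contains a crossing, and each crossing lies in $t-2$ of these
copies. So $\binom t3\leq 3t(t-2)$, that is, $t\leq19$. \qed
\end{proof}

\section{The Rival Configuration}\label{sec:rival}

Let $K$ be a $5$-clique and $x\in K$. A \emph{rival} of $x$ in $K$ is a vertex
$y\notin K$ that is adjacent to all of $K-x$. Rivals account for all
$5$-cliques that are not faces.

\begin{lemma}\label{lem:four}
If a $5$-clique $K$ is not a face, then $K=f-e+z$ for some face $f$, some
vertex $e\in f$ and some rival $z$ of $e$ in $f$.
\end{lemma}
\begin{proof}
Since $K_5$ is not planar, two edges of $K$ cross. Their four ends lie on one
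face $f$, and the fifth vertex of $K$ does not. \qed
\end{proof}

In the rest of this section, $f$ is a face with vertices $a,b,c,d,e$ in this
cyclic order, and $z$ is a rival of $e$ in $f$; see Fig.~\ref{fig:rival}. The
vertices $z$ and $e$ may or may not be adjacent.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.5mm}]
\node[v] (e) at (0,-1) {$e$};
\node[v] (a) at (-0.95,-0.31) {$a$};
\node[v] (b) at (-0.59,0.81) {$b$};
\node[v] (c) at (0.59,0.81) {$c$};
\node[v] (d) at (0.95,-0.31) {$d$};
\node[v] (z) at (0,1.8) {$z$};
\draw (a)--(b)--(c)--(d)--(e)--(a);
\draw[gray] (a)--(c)--(e)--(b)--(d);
\draw (b)--(z)--(c);
\draw[very thick] (a)--(d);
\draw[very thick] (z) to[out=190,in=130] (a);
\draw[very thick] (z) to[out=-10,in=50] (d);
\end{tikzpicture}
\caption{A face $f$ and a rival $z$ of $e$. The bold triangle separates $e$
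from $b$ and $c$. The edges at $z$ may be crossed by edges that are not shown.}
\label{fig:rival}
\end{figure}

By Property~\ref{pr:cross}, every triangle of $G$ is drawn as a simple closed
curve. It \emph{separates} two vertices off this curve if they lie in different
regions of its complement. The edges $eb$ and $ec$ cross $ad$ once, and they
cross no edge that has an end outside $f$. Therefore:
\begin{equation}\label{eq:sep}
\text{if $w\in N(a,d)\setminus f$, then the triangle $adw$ separates $e$ from
$b$ and $c$.}
\end{equation}

The three lemmas below compare the common neighborhoods of the face $f$ with
those of the clique $f-e+z$.

\begin{lemma}\label{lem:cover}
Let $q\in\{b,c\}$. If $v\in N(e,q)$ and $v\notin f+z$, then one of the edges
$ve$, $vq$ crosses $za$ or $zd$. Consequently, $N(e,q)\subseteq N[z]$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sep}, the path $e,v,q$ crosses the triangle $adz$. It does not
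cross $ad$, because $v\notin f$. This proves the first claim, and it places $v$
on a face with $z$. The remaining vertices of $N(e,q)$ lie in $f-e+z$, and
hence in $N[z]$. \qed
\end{proof}

\begin{lemma}\label{lem:bc}
Let $h$ be the face other than $f$ that has the side $bc$. At least one of the
following holds.
\begin{enumerate}
\item[(i)] None of $N(b,c)$, $N(z,b)$, $N(z,c)$ is contained in $N[e]+z$.
\item[(ii)] The vertices $e$ and $z$ are twins, $z\in h$, and $f$ and $h$ are
the only faces that contain exactly one of $e$ and $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case 1: $z\notin h$.}
Then no face contains the triangle $T=bcz$. No edge at $e$ crosses $T$: the
side $bc$ is crossing-free, and a crossing with $zb$ or $zc$ would put $z$ on
the only face containing $eb$ or $ec$, which is $f$. So the open region $I$
bounded by $T$ that does not contain $e$ has no vertex of $N[e]+z$.

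Let $pq$ be any edge of $T$, and let $g$ be the face that contains the points
of $I$ next to $pq$. The third vertex of $T$ is not on $g$, so the other two
edges of $T$ meet $g$ and its boundary only in $p$ and $q$. Hence the part of
$g$ on the side of $pq$ facing $I$ lies in $I$, and so do its corners other
than $p$ and $q$. There is at least one such corner, and it is adjacent to $p$
and $q$. Thus (i) holds.

\smallskip\noindent
\emph{Case 2: $z\in h$.}
Write $h=\{b,c,z,s,t\}$, and note that $h\cap f=\{b,c\}$. If $s$ or $t$ is not
adjacent to $e$, then this vertex proves (i). So let both be adjacent to $e$.
The edges $sb$ and $tb$ can cross only diagonals of $h$, so they cross neither
$za$ nor $zd$. By Lemma~\ref{lem:cover}, each of $se$ and $te$ therefore
crosses $za$ or $zd$. These two crossings lie in different faces, as the only
face containing $z,s,t$ is $h$, and $e\notin h$. After renaming $s$ and $t$, we
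thus have distinct faces
\[
 g\supseteq\{e,z,a,s\}\qquad\text{and}\qquad g'\supseteq\{e,z,d,t\}.
\]
By Property~\ref{pr:three}, the faces at $e$ are exactly $f,g,g'$, and the
faces at $z$ are exactly $h,g,g'$. Hence $N[e]=g\cup g'\cup\{b,c\}=N[z]$, and
(ii) holds. \qed
\end{proof}

\begin{lemma}\label{lem:ad}
If $N(z,a)$ and $N(z,d)$ are contained in $N[e]$, then
$N(a,d)\subseteq N[z]+e$.
\end{lemma}
\begin{proof}
Suppose that some $w\in N(a,d)$ is not in $N[z]+e$. Then $w\notin f$, and $z$
lies on no face with $w$. So no edge at $z$ crosses the triangle $T=adw$. Since
$z$ is adjacent to $b$, it follows from~\eqref{eq:sep} that $T$ separates $e$
from every neighbor of $z$ other than $a$ and $d$.

Choose faces $h_a\supseteq\{a,w\}$ and $h_d\supseteq\{d,w\}$. A face containing
$a$ and $z$ has three further vertices. It differs from $f$ and from $h_a$, and
shares $a$ with both, so at most one of the three is in $f$ and at most one is
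in $h_a$. This gives a vertex $s\in N(z,a)$ outside $f\cup h_a$. By hypothesis
$se$ is an edge, and it must cross $T$. It crosses neither $ad$ nor $aw$, so it
crosses $dw$. Symmetrically, there is a vertex $t\in N(z,d)$ outside
$f\cup h_d$ such that $te$ crosses $aw$. In particular,
\[
 s\in h_d\setminus(f\cup h_a)\qquad\text{and}\qquad
 t\in h_a\setminus(f\cup h_d).
\]

Now consider the triangle $T'=asw$. The edge $te$ is a diagonal of $h_a$, and
$s\notin h_a$. So $te$ crosses $T'$ exactly once, namely on $aw$. As the side
$ed$ is crossing-free, $T'$ separates $t$ from $d$. Hence the edge $td$ crosses
$T'$. If it crosses $as$ or $aw$, then $t$ lies on a face with $a$ and $d$,
that is, on $f$. If it crosses $sw$, then $t$ lies on a face with $d$, $s$ and
$w$, that is, on $h_d$. Both contradict the choice of $t$. \qed
\end{proof}

\section{Selecting the Facial $5$-Cliques}\label{sec:select}

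We now turn these lemmas into a test that refers only to the abstract graph.
Let $K$ be a $5$-clique, let $x\in K$, and let $y$ be a rival of $x$ in $K$.
Call a vertex $p\in K-x$ \emph{covered} if $N(x,p)\subseteq N[y]$. We say that
$K$ \emph{passes the test $(x,y)$} if
\begin{enumerate}
\item[\textbf{T.1}] all four vertices of $K-x$ are covered, or
\item[\textbf{T.2}] some two covered vertices have a common neighbor outside
$N[x]+y$.
\end{enumerate}
The clique $K$ is \emph{admissible} if it passes the test $(x,y)$ for every
$x\in K$ and every rival $y$ of $x$ in $K$.

\begin{lemma}\label{lem:faceadm}
Every face is admissible.
\end{lemma}
\begin{proof}
Consider a test $(e,z)$ of a face $f$, with the names of
Section~\ref{sec:rival}. By Lemma~\ref{lem:cover}, $b$ and $c$ are covered. If
alternative (i) of Lemma~\ref{lem:bc} holds, then $b$ and $c$ satisfy T.2.
Otherwise $e$ and $z$ are twins, and T.1 holds. \qed
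\end{proof}

\begin{lemma}\label{lem:swap}
Let $K$ be an admissible $5$-clique that is not a face. Then $G$ has another
pentagram drawing in which $K$ is a face, and which retains every face that
shares at most two vertices with $K$.
\end{lemma}
\begin{proof}
Write $K=f-e+z$ by Lemma~\ref{lem:four}, with the names of
Section~\ref{sec:rival}. Then $e$ is a rival of $z$ in $K$, so $K$ passes the
test $(z,e)$.

Suppose that alternative (i) of Lemma~\ref{lem:bc} holds. Then neither $b$ nor
$c$ is covered in this test. So $a$ and $d$ must satisfy T.2, which contradicts
Lemma~\ref{lem:ad}.

Hence alternative (ii) holds. Exchanging the labels of the twins $e$ and $z$
gives another pentagram drawing of $G$, in which $f$ has become $K$. The only
faces whose vertex sets change are $f$ and $h$. They contain $\{a,b,c\}$ and
$\{b,c,z\}$, respectively, so each shares at least three vertices with $K$.
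\qed
\end{proof}

A \emph{packing} is a set of admissible $5$-cliques any two of which share at
most two vertices.

\begin{lemma}\label{lem:packing}
Every inclusion-maximal packing $\F$ is the set of faces of some pentagram
drawing of $G$.
\end{lemma}
\begin{proof}
Take a pentagram drawing in which as many members of $\F$ as possible are
faces. If some $K\in\F$ were not a face, Lemma~\ref{lem:swap} would make it one
without losing any other member of $\F$. So all members of $\F$ are faces. The
set of all faces is a packing by Lemma~\ref{lem:faceadm} and
Property~\ref{pr:faces}. Since $\F$ is maximal, it equals this set. \qed
\end{proof}

\section{The Algorithm for Recognition and Embedding}\label{sec:algo}

We can now prove the theorem of F\"orster, Kaufmann and Raftopoulou.

\begin{theorem}\label{thm:main}
There is an $O(n)$-time algorithm that decides whether a given simple graph $G$
on $n$ vertices is optimal $2$-planar and, if it is, outputs an optimal
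$2$-planar rotation scheme of $G$.
\end{theorem}

Section~\ref{sec:correct} gives the algorithm and shows that it is correct.
Section~\ref{sec:time} bounds its running time.

\subsection{Algorithm and Correctness}\label{sec:correct}

\begin{enumerate}
\item Reject unless $G$ has exactly $5n-10$ edges and its vertices can be
ordered so that each has at most nine earlier neighbors.
\item Start with $\F=\emptyset$ and go through the $5$-cliques in any order.
Add a clique to $\F$ if it is admissible and shares no triangle with a member
of $\F$.
\item Let $P$ be the graph on $V(G)$ whose edges are those lying in exactly two
members of $\F$. Reject unless $P$ is connected and planar, and compute a plane
embedding of $P$.
\item Reject unless every face is bounded by a $5$-cycle, and the edges of $P$
together with the diagonals of all faces are exactly the edges of $G$, each
occurring once. Otherwise, insert the diagonals into the faces and output the
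resulting rotation scheme.
\end{enumerate}

If the algorithm accepts, it has constructed a $2$-planar drawing of a graph
$G$ with $5n-10$ edges, so its output is correct.

Conversely, let $G$ be optimal $2$-planar. By the bound of~\cite{PT}, every
subgraph of $G$ has a vertex of degree at most nine, so Step~1 succeeds. Step~2
produces a maximal packing, which by Lemma~\ref{lem:packing} is the set of
faces of a pentagram drawing. By Property~\ref{pr:faces}, the graph $P$ of
Step~3 consists of the crossing-free edges of that drawing. It is
$3$-connected by Property~\ref{pr:3conn}, so by Whitney's theorem~\cite{Whi}
all its plane embeddings have the same facial cycles. Hence Step~4 accepts.

\subsection{Running Time}\label{sec:time}

We stop reading the input once it exceeds $5n-10$ edges. The ordering of Step~1
is found in linear time by repeatedly deleting a vertex of minimum
degree~\cite{MB}.

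For Step~2 we list cliques in the usual way for sparse graphs
(cf.~\cite{CN}). A clique is determined by its last vertex and a subset of the
at most nine earlier neighbors of that vertex. So all cliques fit into a table
with $2^9n$ entries, which is built in $O(n)$ time. Given at most five
vertices, we can decide in constant time whether they form a clique and find
its entry. For each clique $S$ with $3\leq|S|\leq5$ and each $v\in S$, we
append $v$ to a list stored with $S-v$. In $O(n)$ time, this gives every edge
and every $4$-clique the list of its common neighbors.

The rivals of $x$ in $K$ are the entries other than $x$ in the list of $K-x$.
Each test consists of at most ten questions of the form ``is $N(u,v)$ contained
in $N[r]$?'' or ``is $N(u,v)$ contained in $N[r]+r'$?'', where $uv$ is an edge
and $r\notin\{u,v\}$. We answer such a question by scanning the list of $uv$
until a counterexample appears or the list ends. If $G$ is optimal $2$-planar,
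then by Property~\ref{pr:19} the list of $K-x$ has at most $19$ entries, and
each scan inspects at most $22$ entries. We reject $G$ as soon as one of these
bounds is exceeded. Thus admissibility is decided in constant time per clique.
Marking the ten triangles of each clique added to $\F$ makes the other check of
Step~2 constant-time as well.

Step~3 needs one counter per edge and a linear-time planarity and embedding
algorithm~\cite{HT,MM}. Step~4 spends constant time on each pentagon: it marks
the edges in the table and records their positions and crossings. The total
time is $O(n)$, which completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:concl}

The faces of a simple optimal $2$-planar graph can be found by a local test
followed by a greedy choice. The proof also describes how much freedom there
is. Applying Lemma~\ref{lem:swap} repeatedly transforms the faces of any
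pentagram drawing into those of any other by exchanges of twins, so the
pentangulation is unique up to isomorphism.

Our argument depends on the fact that two faces share at most two vertices,
which can fail for the non-simple graphs of~\cite{BKR}. It would be interesting
to know whether a similar test exists for those graphs, or for graphs obtained
by filling faces larger than pentagons.

\end{document}
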